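# A short proof of existence and unit-regularity for free-boundary Brakke flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelen proved that a surface meeting the boundary of a domain orthogonally evolves by a free-boundary Brakke flow that is smooth for a short time, and smooth near every point with a multiplicity-one planar tangent flow. His proof rests on a reflected Gaussian monotonicity formula for curved barriers. We give a short proof, in every dimension and codimension, that uses no such formula. Instead we rescale at the largest scale where an area ratio is too big. The barrier becomes flat, and the gap theorem for flows without boundary gives a contradiction.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth domain with outward unit normal $\nu$. Call a Radon measure $\mu$ *integral* if it is the weight of an integral varifold, and write $\delta\mu(X)=\int\operatorname{div}_{T_x\mu}X\,d\mu$.

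Following Edelen [E], Radon measures $(\mu_t)$ supported in $\overline\Omega$ form a *free-boundary Brakke flow* if two conditions hold.

* For a.e. $t$, $\mu_t$ is integral and $\delta\mu_t(X)=-\int h\cdot X\,d\mu_t$ for all $X\in C^1_c$ tangent to $\partial\Omega$. Here $h\in L^2_{\rm loc}(\mu_t)$ is itself tangent to $\partial\Omega$ on $\partial\Omega$.
* For $a<b$ and all nonnegative $\phi\in C^1_c$ with $\partial_\nu\phi=0$,
$$\mu_b(\phi)-\mu_a(\phi)\le\int_a^b\!\!\int\big(\partial_t\phi+h\cdot\nabla\phi-\phi|h|^2\big)\,d\mu_t\,dt.\tag{1}$$

The *track* of the flow is the closure of $\bigcup_t\operatorname{spt}\mu_t\times\{t\}$. The flow is *smooth* at $(x,t)$ if, in a full spacetime neighbourhood, it is the area measure of a classical, properly embedded, possibly empty mean curvature flow $M_s$ that meets $\partial\Omega$ orthogonally along $\partial M_s=M_s\cap\partial\Omega$. In particular, it does not vanish suddenly there.

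**Theorem.** *Let $1\le n<N$. Let $\Sigma$ be a rectifiable $n$-chain in $\Omega$, with coefficients in $\mathbb Z$ or $\mathbb Z_2$, finite mass $m$, and no boundary in $\Omega$. There is a free-boundary Brakke flow $(\mu_t)_{t\ge0}$ in $\Omega$ with the following properties.*

**(a)** *$\mu_0=\|\Sigma\|=\lim_{t\downarrow0}\mu_t$.*

**(b)** *Suppose $t>0$ and some tangent flow at $(x,t)$ is, at negative times, a multiplicity-one plane (if $x\in\Omega$) or a multiplicity-one half-plane orthogonal to $T_x\partial\Omega$ (if $x\in\partial\Omega$). Then the flow is smooth at $(x,t)$.*

**(c)** *Suppose $\Sigma$ is a compact smooth embedded submanifold meeting $\partial\Omega$ orthogonally along $\partial\Sigma=\Sigma\cap\partial\Omega$. Then the flow is smooth for $0<t<t_0$, for some $t_0>0$. Up to $t=0$ it is $C^{2+\alpha,1+\alpha/2}$ for every $\alpha<1$, and $C^\infty$ away from $\partial\Sigma$.*

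**(d)** *There is a locally rectifiable $(n+1)$-chain $T$ in $\Omega\times\mathbb R$, supported in $\Omega\times[0,\infty)$, with $\partial T=\Sigma\times\{0\}$. It satisfies $\|T\|(\Omega\times J)\le m(|J|+|J|^{1/2})$ for intervals $J$. Its slices $T_t=\partial(T\llcorner(\Omega\times(t,\infty)))$ satisfy $\|T_t\|\le\mu_t$ for all $t\geq 0$.*

Parts (a)–(c) give the main theorem of [E] (Theorem 1.1). With (d) they give its detailed form (Theorem 9.1), where the initial surface is also assumed compact. We need no uniform bounds on $\partial\Omega$ and no orientation of $\Sigma$.

One cannot ask for $C^\infty$ regularity at the corner $\partial\Sigma\times\{0\}$. For a curve that starts locally as the graph of $y^3$ over $y\ge0$, it would give $0=u_{ty}(0,0)=u_{yyy}(0,0)=6$.

### Previous work

Stahl [St] developed the classical free-boundary flow of hypersurfaces. Mizuno–Tonegawa [MT] and Kagaya [K] constructed weak flows in codimension one. Edelen proved the theorem by extending Ilmanen's elliptic regularization [I1] and White's local regularity theorem [W2] to curved barriers. Tashiro [T] proves existence for other contact angles in codimension one. Bao [Ba], following Schulze–White [SW], proves that two-sided unit-regularity passes to limits, using Edelen's reflected density and regularity theorem. I know of no earlier proof of the theorem that avoids Edelen's monotonicity formula.

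### What is new

The contribution is the proof, which makes three simplifications.

1. **No Gaussian monotonicity at a curved barrier.** The reflected cutoffs, the monotonicity formula, and the theory of reflected density and tangent flows [E, §4.2 and §§5–7] are replaced by two short lemmas about flat limits and one choice of scale (Proposition 5, Step 1).
2. **The boundary condition is an inequality.** Minimizers satisfy it directly, and it passes to limits. It bounds the first variation in two lines, which replaces the varifold theory of [E, §3].
3. **One regularity statement gives both (b) and (c).** The barrier argument at $t=0$ and the graph perturbation estimates [E, §§9–10] are not needed.

Several ideas are borrowed. The construction in §4 is Ilmanen's, and we give it in full. The curvature blow-up and the blow-up at the initial time are White's. The spherical test function is Brakke's [Br], and doubling across a flat barrier appears in [E]. The sign of the boundary term is known [GJ, E, D], and [Ba] also uses test functions without the Neumann condition.

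### Quoted results

We use compactness, slicing and lower semicontinuity of mass for chains [S, W3], and linear parabolic $L^p$ and Schauder theory [L]. We also use the following four classical results, for $k$-dimensional objects in $\mathbb R^d$, with a constant $\eta=\eta(k,d)\in(0,1)$. All four are also used in [E], and none concerns flows with boundary.

**(Q1)** (Allard [A, 6.4].) If integral measures with locally uniformly bounded first variations converge, then the limit is integral and the varifolds converge.

**(Q2)** (Allard [A, §8]; Grüter–Jost [GJ].) Let $\mu$ be integral, supported in $\overline\Omega$, and stationary near $x$ for a smoothly weighted area under deformations tangent to $\partial\Omega$. Suppose its lower density at $x$ is at most $1+\eta$ if $x\in\Omega$, or at most $(1+\eta)/2$ if $x\in\partial\Omega$. Then near $x$ it is zero or the area measure of a smooth submanifold meeting $\partial\Omega$ orthogonally. (The cited theorems give $C^{1,\alpha}$, and elliptic regularity gives the rest.)

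**(Q3)** (Huisken [H]; for Brakke flows see [I2, W1].) Consider an integral Brakke flow in all of $\mathbb R^d$ with $\mu_t(B_R)=O(R^k)$ as $R\to\infty$ at early times. Then
$$\Theta(x,t,r)=\int(4\pi r^2)^{-k/2}e^{-|y-x|^2/4r^2}\,d\mu_{t-r^2}(y)$$
is nondecreasing in $r$, and is at least $1$ if $x\in\operatorname{spt}\mu_t$. If it is constant in $r$, the flow before time $t$ is a self-shrinker centred at $(x,t)$.

**(Q4)** (White [W2].) A smooth, properly embedded ancient flow in $\mathbb R^d$ with $\Theta\le1+\eta$ at all points and scales has zero second fundamental form.

## 2. A one-sided boundary condition

In §§2–3 we work with $k$-dimensional measures in $\mathbb R^d$, $1\le k<d$. Let $\Omega$ be a smooth domain and $U$ an open set.

**Definition.** A *flow* in $\Omega$, defined on $U$, consists of Radon measures $\mu_t$ on $U$ and a Borel field $h\in L^2_{\rm loc}(d\mu_t\,dt)$. The measures are supported in $\overline\Omega$, have locally bounded mass in spacetime, and satisfy (1) for *all* nonnegative $\phi\in C^1_c$. For a.e. $t$, $\mu_t$ is integral and
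$$F_t(X):=\delta\mu_t(X)+\int h\cdot X\,d\mu_t\ \ge\ 0\quad\text{for all }X\in C^1_c(U;\mathbb R^d)\text{ with }X\cdot\nu\ge0\text{ on }\partial\Omega.\tag{2}$$

For a classical flow, $F_t(X)=\int_{\partial M_t}X\cdot\nu$. Applying (2) to $\pm X$ gives equality when $X$ is tangent to $\partial\Omega$. So every flow is a free-boundary Brakke flow: discard the normal part of $h$ on $\partial\Omega$. This does not increase $|h|$, and it leaves $h\cdot\nabla\phi$ unchanged when $\partial_\nu\phi=0$.

Flows *converge* if their measures converge at every time. *Rescaling about $(x,t)$ by $r$* gives the flow $\mu'_s(S)=r^{-k}\mu_{t+r^2s}(x+rS)$.

Taking $\phi=\chi(x)^2$ in (1) gives
$$\mu_b(\chi^2)+\frac12\int_a^b\!\!\int\chi^2|h|^2\,d\mu_t\,dt\le\mu_a(\chi^2)+2\int_a^b\!\!\int|\nabla\chi|^2\,d\mu_t\,dt.\tag{3}$$
Thus $\mu_t(\chi^2)-Ct$ is locally nonincreasing, with $C$ depending only on $\chi$ and a mass bound. So one-sided limits exist and $\mu_{t+}\le\mu_t\le\mu_{t-}$, with equality for all but countably many $t$. Likewise, if flows $\mu^i\to\mu$ have locally uniformly bounded mass and $t_i\to t$, an interior time, then
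$$\text{every limit point of }\mu^i_{t_i}\text{ lies between }\mu_{t+}\text{ and }\mu_{t-}.\tag{4}$$

**Lemma 1 (compactness).** *Let $\mu^i$ be flows in domains $\Omega_i$ that converge locally smoothly to $\Omega$. Let $J$ be an interval. Suppose that on each compact subset of $U\times J$ the flows are defined for large $i$ and have uniformly bounded mass. Then a subsequence converges on $U\times J$ to a flow in $\Omega$.*

*Proof.* Apply Helly's theorem to $\mu^i_t(\chi^2)$ for a countable dense set of $\chi$. This gives a subsequence with $\mu^i_t\to\mu_t$ for every $t$. By (3), the $h_i$ have locally bounded $L^2$ norms. After passing to a further subsequence, $h_i\,d\mu^i_t\,dt\rightharpoonup h\,d\mu_t\,dt$, and weighted $L^2$ norms are lower semicontinuous. Hence (1) passes to the limit.

Fix a compact $K\subset U$. Cutting off an extension of $2\nu$ gives a field $Y\in C^1_c$ such that, for large $i$, $Y\cdot\nu_i\ge0$ on $\partial\Omega_i$ and $Y\cdot\nu_i\ge1$ on $K\cap\partial\Omega_i$. For $X$ supported in the interior of $K$, apply (2) to $(\sup|X|)Y\pm X$ to get
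$$|F^i_t(X)|\le F^i_t(Y)\sup|X|.$$
So the first variation of $\mu^i_t$ inside $K$ is at most $C(1+G_i(t))$, where $G_i(t)=\int_{\operatorname{spt}Y}|h_i|^2d\mu^i_t$.

By Fatou's lemma, $\liminf G_i(t)<\infty$ for a.e. $t$. By (Q1), $\mu_t$ is then integral inside $K$, and $\delta\mu^i_t(X)\to\delta\mu_t(X)$ along every subsequence on which $G_i(t)$ is bounded. On a compact time interval, $\{G_i>\lambda\}$ has measure at most $C/\lambda$, and $\delta\mu_t^i(X)$ is uniformly bounded. Therefore $\delta\mu^i_t(X)\to\delta\mu_t(X)$ in $L^1_{\rm loc}(dt)$. Since $K$ is arbitrary, $F^i_t(X)\to F_t(X)$ as distributions in $t$, for every $X$.

If $X$ is supported in $K$, $X\cdot\nu\ge0$ and $\sigma>0$, then $(X+\sigma Y)\cdot\nu_i\ge0$ for large $i$. Letting $i\to\infty$ and then $\sigma\to0$ gives $F_t(X)\ge0$ for a.e. $t$. A countable dense family of such $X$ yields (2). ∎

A *flat domain* $D$ is $\mathbb R^d$ or a half-space. A *plane in $D$* is a measure $\Pi=\mathcal H^k\llcorner(L\cap D)$, where $L$ is an affine $k$-plane, orthogonal to $\partial D$ if $D$ is a half-space.

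For $x$ with a unique nearest point $\zeta\in\partial\Omega$, let $x^*=2\zeta-x$ and
$$\theta(x,t,r)=\frac{\mu_t(B_r(x))+\mu_t(B_r(x^*))}{\omega_kr^k}.$$
We omit the second term if the domain is $\mathbb R^d$, or belongs to a sequence converging to $\mathbb R^d$. Planes have $\theta\le1$.

**Lemma 2 (gap).** *Let $\mu$ be an ancient flow in a flat domain $D$, with $U=\mathbb R^d$. Suppose that for one point $x$ we have $\theta(x,t,R)\le1+\eta$ for all $t<0$ and $R\ge2$. Then there is a plane $\Pi$ in $D$ with $\mu_t\le\Pi$ whenever $\mu_t$ is defined.*

*Proof.* We may assume the flow is not identically zero.

First let $D=\mathbb R^d$. By the area bound, $\Theta_\infty=\lim_{r\to\infty}\Theta(y,t,r)$ does not depend on $(y,t)$. Writing the Gaussian as an average of indicator functions of balls gives $\Theta_\infty\le1+\eta$.

By Lemma 1, rescalings about $(x,0)$ by factors tending to infinity subconverge for $t<0$. The limit has $\Theta\le\Theta_\infty$ everywhere, with equality at the spacetime origin. By (Q3) it is a self-shrinker, and its slices have density at most $1+\eta$. It is smooth by (Q2) and flat by (Q4). Hence it is a single plane, and $\Theta_\infty=1$.

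Now if $y\in\operatorname{spt}\mu_t$, then $\Theta(y,t,\cdot)\equiv1$. So before time $t$ the flow is self-similar about $(y,t)$, and therefore equals a translate $\Pi$ of that static plane. Comparing at early times shows that $\Pi$ does not depend on $(y,t)$. Finally, $\mu_t\le\mu_{t-}=\Pi$.

If $D$ is a half-space, add to $\mu_t$ its mirror image. Extend $h$ by reflection, and replace it by its tangential part on $\partial D$. A vector field plus its mirror image is tangent to $\partial D$, so (2) shows that the new $h$ is the mean curvature of the double. Testing (1) with $\phi(x,t)+\phi(x^*,t)$ shows that the double is a flow in $\mathbb R^d$.

By the first case, the double is at most $\mathcal H^k\llcorner L$ for an affine plane $L$, with equality at early times. Thus $L$ is mirror-symmetric. It does not lie in $\partial D$, where the double has even multiplicity. So it is orthogonal to $\partial D$. ∎

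Call a sequence of flows $(\mu^i_t)_{t\ge0}$ in $\Omega_i$, defined on $U_i$, *initially planar* if:

* $\Omega_i$ converges locally smoothly to a flat domain $D$;
* each compact subset of $\mathbb R^d$ lies in $U_i$ for large $i$;
* $\mu^i_0$ converges to a measure at most $\Pi$, for some plane $\Pi$ in $D$.

**Lemma 3.** *An initially planar sequence has locally uniformly bounded mass. If $t_i\to t>0$, every limit point of $\mu^i_{t_i}$ is at most $\Pi$.*

*Proof.* Fix $p$ in the interior of $D$ and $R>0$, and put $\phi=(R^2-|x-p|^2-2kt)_+^3$. For large $i$ we have $(x-p)\cdot\nu_i\ge0$ on $\partial\Omega_i\cap B_R(p)$. So (2) applies to $-\nabla\phi$, and
$$\int(\partial_t\phi+h_i\cdot\nabla\phi)\,d\mu^i_t\le\int(\partial_t\phi-\operatorname{div}_{T_x\mu^i_t}\nabla\phi)\,d\mu^i_t\le0.$$
By (1), $\mu^i_t(\phi)\le\mu^i_0(\phi)$. Since $R$ is arbitrary, this is the mass bound.

Take any limit flow given by Lemma 1, and extend it by the static plane $\Pi$ for $t<0$. The result is a flow, because (1) allows the measure to drop at $t=0$. By Lemma 2 it is at most $\Pi$ at all times. Now apply (4). ∎

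## 3. Regularity

### Graphs

Use coordinates $(y,w)\in\mathbb R^k\times\mathbb R^{d-k}$. Near $\partial\Omega$ we use *adapted charts*, in which $\overline\Omega=\{y_1\ge0\}$ and $\partial/\partial y_1$ is normal to $\partial\Omega$. Fermi coordinates are an example. Away from $\partial\Omega$ we use Cartesian charts and ignore boundary conditions. Let $g$ be the Euclidean metric written in the chart. Let $E_R$ be the half-ball $\{|y|<R,\ y_1\geq0\}$, or the full ball in the interior case, and let $C_R=E_R\times\{|w|<R\}$.

**Covering remark.** Suppose a flow is smooth in $C_R\times(a,b)$, its track there lies in $\{|w|\le R/2\}$, and its tangent planes have finite slope over $\{w=0\}$. Then the projection of the track to the convex set $E_R\times(a,b)$ is a proper local diffeomorphism, hence a finite covering. So the flow consists of $q\ge0$ disjoint graphs over this set.

A graph $\Psi=(y,u(y,t))$ moves by mean curvature when $\Psi_t-a^{jl}(\Psi_{jl}+\Gamma(\Psi_j,\Psi_l))$ is tangent to it. Here $(a^{jl})$ is the inverse of $(g(\Psi_j,\Psi_l))$, and $\Gamma$ denotes the Christoffel symbols of $g$. The graph is orthogonal to $\partial\Omega$ when $\partial/\partial y_1$ is tangent to it there. Thus
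$$u_t=a^{jl}(y,u,\nabla u)\,u_{jl}+f(y,u,\nabla u),\qquad \partial_1u=0\ \text{ on }\{y_1=0\},\tag{5}$$
with smooth coefficients determined by $g$.

**Lemma 4.** *There is $\gamma=\gamma(k,d)\in(0,\frac12)$ with the following property. Let $u$ be a smooth solution of (5) on $E_R\times(a,b)$, with $|u|\le R/2$, $|\nabla u|\le\gamma$, and $|g-\mathrm{Id}|\le\gamma$ on $C_R$.*

*(i) On each compact subset, the derivatives of $u$ are bounded in terms of the subset, $R,a,b$, and bounds for the derivatives of $g$.*

*(ii) Suppose $u$ extends continuously to $t=a$ with smooth data $u_0$ satisfying the boundary condition. Then, locally up to $t=a$, $u$ is $C^{2+\alpha,1+\alpha/2}$ for all $\alpha<1$, and $C^\infty$ away from the barrier.*

*Proof.* Reflect $u$ evenly in $y_1$. The result is $C^2$. Each component solves a scalar equation $u_t-a^{jl}u_{jl}=f$, with $f$ bounded and $a^{jl}$ measurable and within $C\gamma$ of the identity. Fix $p=2k+4$. For small $\gamma$, the $W^{2,1}_p$ estimates and solvability for the heat operator extend to this operator by perturbation.

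The interior estimate and Sobolev embedding bound $\nabla u$ locally in $C^{1/2,1/4}$. The coefficients of (5) are then Hölder continuous on the original half-ball. Iterating the Schauder estimates for the Neumann problem proves (i).

For (ii), let $v=\chi(y)(u-u_0)$ with $\chi$ an even cutoff. Then $v_t-a^{jl}v_{jl}$ is bounded, and $v$ vanishes continuously on the parabolic boundary of the doubled cylinder. The linear problem with the same right side and zero data has a $W^{2,1}_p$ solution. It equals $v$ by the maximum principle for strong solutions [L, Ch. VII]. So $\nabla u$ is Hölder continuous up to $t=a$. Schauder theory gives (ii), because $\partial_1u_0=0$ on $\{y_1=0\}$ is the only compatibility condition needed for $C^{2+\alpha,1+\alpha/2}$. ∎

### The main proposition

Call $(x,t)$, with $x\in\overline\Omega\cap U$ and $t>0$, a *flat point* if for some $r_i\to0$ the rescalings about $(x,t)$ by $r_i$ converge, at a.e. negative time, to a measure at most $\Pi$. Here $\Pi$ is a fixed plane in the limiting flat domain, and the zero measure is allowed as a limit. Call a flow *unit-regular* if it is smooth at every flat point. A unit-regular flow satisfies (b).

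**Proposition 5.** *Let $\mu^i$ be an initially planar sequence of unit-regular flows. Choose Cartesian coordinates in which $\Pi$ lies in $\{w=0\}$ and $D$ is $\mathbb R^d$ or $\{y_1>0\}$. Choose adapted charts for $\Omega_i$ that converge locally smoothly to these coordinates. Fix $R>0$ and $0<a<b$. Then for large $i$ the flow $\mu^i$ in $C_R\times(a,b)$ is either empty or a single smooth graph, and these graphs tend to $0$ with all derivatives.*

*Proof.* We pass to subsequences freely.

**Step 1: area ratios.** Fix a compact set $K$. Call $(x,t,r)$ *bad* for $\mu^i$ if
$$x\in K\cap\overline{\Omega_i},\qquad 0<r\le a/2,\qquad a-r\le t\le b,\qquad\theta_i(x,t,r)>1+\eta.$$
We claim that for large $i$ there are no bad triples. Otherwise choose a bad $(x_i,t_i,r_i)$ with $r_i$ greater than half the supremum of the bad radii of $\mu^i$. Planes have $\theta\le1$, so Lemma 3 forces $r_i\to0$.

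If $2r_i\le r\le a/2$ and $t_i-r_i\le t\le t_i$, then $t\ge a-r$. The choice of $r_i$ therefore gives $\theta_i(x_i,t,r)\le1+\eta$. After rescaling about $(x_i,t_i)$ by $r_i$, we have
$$\theta(0,0,1)>1+\eta,\qquad\text{and}\qquad\theta(0,t,\rho)\le1+\eta\quad\text{for }-\frac1{r_i}\le t\le0,\quad 2\le\rho\le\frac a{2r_i}.$$

The rescaled domains converge to a flat domain $D'$. If $D'$ is a half-space, the mirror points converge to the mirror image of $0$ in $\partial D'$. If $D'=\mathbb R^d$, mirror balls of any fixed radius eventually miss the domain and contribute nothing.

By Lemma 1, the rescaled flows converge for $t\le0$ to a flow satisfying the hypothesis of Lemma 2. Its measure at time $0$ is therefore at most a plane. This gives $\limsup\theta(0,0,1)\le1$, a contradiction.

**Step 2: smoothness.** Since $K,a,b$ are arbitrary, on any compact subset of $\{t>0\}$ we have $\theta_i\le1+\eta$ at all scales below a fixed one, for large $i$. Rescale about any sequence of points of this subset lying in the closed domains, by any factors tending to $0$. By Lemmas 1 and 2, a subsequence converges for $t\le0$ to a flow that is at most a plane. This holds both when $i\to\infty$ and when $i$ is large and fixed.

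In particular, for large $i$ all these points are flat for $\mu^i$. By unit-regularity, $\mu^i$ is smooth on the compact subset. Write $M^i_t$ for its slices and $A_i$ for their second fundamental form.

**Step 3: the conclusion holds if $|A_i|$ is locally uniformly bounded in $\{t>0\}$.** In the adapted chart, $M^i_t$ together with its mirror image (if $D$ is a half-space) is a $C^2$ submanifold without boundary, with locally bounded curvature. Suppose $x_i\in M^i_{t_i}$ and $(x_i,t_i)\to(x,t)$ with $t>0$. The submanifold contains a graphical disc of fixed radius about $x_i$, and these discs subconverge in $C^1$. By Lemma 3 the limit disc lies in $\{w=0\}$.

So the heights and slopes of $M^i_t$ tend to $0$ locally uniformly. By the covering remark the flow consists of $q_i$ graphs, and Lemma 3 gives $q_i\le1$ for large $i$. Lemma 4(i), applied on a larger cylinder, gives smooth convergence.

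**Step 4: the curvature bound.** Suppose the bound fails. Then there is a bounded open set $W$, with closure in $\{t>0\}$, such that the maximum over $W$ of $|A_i|\operatorname{dist}(\cdot,\partial W)$ tends to infinity. Here distance is parabolic. Let $(x_i,t_i)$ attain the maximum, and put $r_i=1/|A_i|(x_i,t_i)$, so that $r_i\to0$.

Rescale about $(x_i,t_i-r_i^2)$ by $r_i$. By Step 2 the new sequence is initially planar. It has $|A|=1$ at $(0,1)$, and $|A|\le2$ on each compact set for large $i$. This contradicts Step 3 applied to the new sequence. ∎

**Corollary 6.** *Let unit-regular flows $(\mu^j_t)_{t\ge0}$ in $\Omega$, defined on $U$, converge to a flow $\mu$. Then $\mu$ is unit-regular.*

*Proof.* Let $(x,t)$ be a flat point of $\mu$, with scales $r_i$. Multiplying the $r_i$ by a constant, we may assume the rescalings converge at time $-1$ to a measure at most a plane. Let $\mu^{j,i}$ be $\mu^j$ rescaled about $(x,t-r_i^2)$ by $r_i$. Then $\mu^{j(i),i}$ is initially planar whenever $j(i)$ grows fast enough.

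Choose charts as in Proposition 5, and $R$ so large that $C_R$ contains the image of $x$ for all large $i$. There is a large fixed $i$ such that, for all large $j$, the flow $\mu^{j,i}$ in $C_R\times(\frac12,2)$ is empty or a graph satisfying the hypotheses of Lemma 4. Indeed, otherwise we could choose $j(i)$ to contradict Proposition 5. Let $j\to\infty$ with this $i$ fixed. By Lemma 4(i) and Arzelà–Ascoli, $\mu$ is smooth at $(x,t)$. ∎

## 4. Construction, and proof of (a), (b), (d)

Let $Z=\Omega\times\mathbb R$, with last coordinate $z$ and vertical unit vector $\mathbf e$. Let $U=\{z>0\}\subset\mathbb R^{N+1}$.

### Translating solutions

For $\varepsilon>0$, minimize
$$I_\varepsilon(P)=\frac1\varepsilon\int e^{-z/\varepsilon}\,d\|P\|$$
among locally rectifiable $(n+1)$-chains $P$ in the open set $Z$ that are supported in $\{z\ge0\}$ and have $\partial P=\Sigma\times\{0\}$ in $Z$. The half-cylinder over $\Sigma$ has $I_\varepsilon=m$. By compactness and lower semicontinuity there is a minimizer $P=P_\varepsilon$ with $I_\varepsilon(P)\le m$. Extended by zero, $\|P\|$ is an integral measure on $\mathbb R^{N+1}$. Superscripts $\top$ and $\perp$ denote components tangent and normal to $P$.

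Let $X\in C^1_c(U;\mathbb R^{N+1})$ satisfy $X\cdot\nu\ge0$ on $\partial Z$. The diffeomorphisms $\Phi_s$ it generates satisfy $\Phi_s(Z)\supset Z$ for $s\ge0$. So the restriction of $\Phi_{s\#}P$ to $Z$ is a competitor, and
$$\int e^{-z/\varepsilon}\big(\operatorname{div}_PX-\varepsilon^{-1}\mathbf e\cdot X\big)\,d\|P\|\ge0.$$
Replacing $X$ by $e^{z/\varepsilon}X$ gives (2) for $\|P\|$, with $h=-\mathbf e^\perp/\varepsilon$. Vertical fields are tangent to $\partial Z$, so equality holds for $X=\phi\,\mathbf e$:
$$\int\mathbf e^\top\cdot\nabla\phi\,d\|P\|=\varepsilon\int\phi|h|^2\,d\|P\|\qquad(\phi\in C^1_c(U)).\tag{6}$$

For $t\ge0$, let $\mu^\varepsilon_t$ be $\|P\|$ translated by $-t\mathbf e/\varepsilon$ and restricted to $U$. Since $-\mathbf e/\varepsilon=h-\mathbf e^\top/\varepsilon$, equation (6) gives
$$\frac d{dt}\mu^\varepsilon_t(\phi)=\int\big(\partial_t\phi+h\cdot\nabla\phi-\phi|h|^2\big)\,d\mu^\varepsilon_t.$$
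So $\mu^\varepsilon$ is a flow in $Z$, defined on $U$.

This flow is unit-regular. In time $O(r^2)$ it moves a distance $o(r)$. So at a flat point $(p,t)$, the lower density of $\mu^\varepsilon_t$ at $p$ is at most $1$, or at most $\frac12$ if $p\in\partial Z$. By (Q2), $\mu^\varepsilon_t$ is smooth or zero near $p$. Its mean curvature $h$ is the normal velocity of the translation, so the flow is smooth at $(p,t)$.

### Mass bounds

Let $\tau$ and $\beta$ be the push-forwards under $z$ of $|\mathbf e^\top|^2\|P\|$ and $|\mathbf e^\perp|^2\|P\|$. They are locally finite. Also $\tau(\{0\})=0$, since $\mathbf e^\top=0$ a.e. on $\{z=0\}$.

Horizontal slabs have finite mass, so a cutoff in $x$ shows that (6) holds for $\phi=\phi(z)\in C^1_c(0,\infty)$. This says that $\beta=-\varepsilon\tau'$ on $(0,\infty)$, as distributions. Hence $\tau$ is a nonincreasing function, and
$$m\ge I_\varepsilon(P)=\frac{\beta(\{0\})}\varepsilon-\int_{(0,\infty)}d\big(e^{-z/\varepsilon}\tau\big)=\frac{\beta(\{0\})}\varepsilon+\tau(0+).$$
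Since $\beta((0,\infty))\le\varepsilon\tau(0+)$, we obtain
$$\int|\mathbf e^\perp|^2\,d\|P\|\le\varepsilon m,\qquad\|P\|(\Omega\times J)\le m(|J|+\varepsilon)\tag{7}$$
for every Borel set $J\subset\mathbb R$.

### The limit flow

By (7), Lemma 1 and Corollary 6, $\mu^\varepsilon$ converges along a sequence $\varepsilon\to0$ to a unit-regular flow $(\bar\mu,\bar h)$. Fix $\xi\in C^\infty_c(0,1)$ with $\xi\ge0$ and $\int\xi=1$. For every $t\ge0$ define
$$\mu_t(\phi)=\bar\mu_t\big(\phi(x)\xi(z)\big).$$
By (7), $\mu_t(\mathbb R^N)\le m$.

For $s>0$, the measure $\mu^\varepsilon_{t+\varepsilon s}$ is the translate of $\mu^\varepsilon_t$ by $-s\mathbf e$. By (4), both converge to $\bar\mu_t$ at each continuity time $t>0$. So $\bar\mu_t=\mu_t\times\mathcal L^1$ on $U$ for all but countably many $t$.

For a.e. $t$, this product has an approximate tangent plane with integer multiplicity almost everywhere, and the plane necessarily splits off $\mathbb R\mathbf e$. So $\mu_t$ also has such tangent planes almost everywhere, and is integral [S, §11].

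Testing (2) for $\bar\mu$ with vertical fields gives $\bar h\cdot\mathbf e=0$. Put $h=\int\xi(z)\bar h\,dz$. Test (2) with $\xi(z)X(x)$, test (1) with $\xi(z)\phi(x,t)$, and use $|h|^2\le\int\xi|\bar h|^2dz$. This shows that $(\mu,h)$ is a flow in $\Omega$.

**Proof of (b).** We show that $\mu$ is unit-regular. If $(x,t)$ is flat for $\mu$, then $((x,1),t)$ is flat for $\bar\mu$, so $\bar\mu$ is smooth there. By continuity in time, it is locally a cylinder over a classical flow $M_s$. Thus $\mu_s=\mathcal H^n\llcorner M_s$ near $x$ for all but countably many $s$ near $t$. The inequalities $\mu_{s+}\le\mu_s\le\mu_{s-}$ give the remaining times. ∎

**Proof of (d).** Let $T^\varepsilon$ be the image of $P_\varepsilon$ under $(x,z)\mapsto(x,\varepsilon z)$. The Jacobian of this map on $P_\varepsilon$ is $(|\mathbf e^\perp|^2+\varepsilon^2|\mathbf e^\top|^2)^{1/2}\le|\mathbf e^\perp|+\varepsilon$. By (7) and Cauchy–Schwarz,
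$$\|T^\varepsilon\|(\Omega\times J)\le m(|J|+\varepsilon^2)^{1/2}+m(|J|+\varepsilon^2).$$
A subsequence converges to a chain $T$ with the required boundary and mass bound.

Thin slabs carry uniformly little mass as $\varepsilon\to0$. Hence $T^\varepsilon\llcorner\{z>t+\varepsilon s\}\to T\llcorner\{z>t\}$, and so $T^\varepsilon_{t+\varepsilon s}\to T_t$, for all $t\ge0$ and $s\in(0,1)$. For $0\le\phi\in C_c(\Omega)$, lower semicontinuity, Fatou's lemma and the coarea inequality on $P_\varepsilon$ give
$$\|T_t\|(\phi)\le\liminf_{\varepsilon\to0}\int\xi(s)\,\|T^\varepsilon_{t+\varepsilon s}\|(\phi)\,ds\le\lim_{\varepsilon\to0}\mu^\varepsilon_t(\phi\,\xi)=\mu_t(\phi).\qquad∎$$

**Proof of (a).** The mass bound on $T$ gives $T_0=\Sigma$, and $T_t\to\Sigma$ as $t\downarrow0$. By (d), $\mu_0$ and every limit point of $\mu_t$ as $t\downarrow0$ are at least $\|\Sigma\|$. They have total mass at most $m$, so they equal $\|\Sigma\|$. ∎

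## 5. Proof of (c)

Let $\Sigma$ be as in (c). Let $(x_i,t_i)$ be points of the track with $t_i>0$ and $(x_i,t_i)\to(x_0,0)$. Rescale $\mu$ about $(x_i,0)$ by $\sqrt{t_i}$. Along a subsequence, the domains converge to a flat domain $D$. The initial measures converge either to zero or, with $x_0\in\Sigma$, to a plane in $D$ parallel to $T_{x_0}\Sigma$. In both cases the sequence is initially planar.

Each rescaled track contains $(0,1)$. So the initial limit is not zero, since otherwise Proposition 5 would apply with a plane missing the origin. Hence $x_0\in\Sigma$. Proposition 5 also shows that $\mu$ is smooth at $(x_i,t_i)$ for large $i$, and that its tangent planes there converge to $T_{x_0}\Sigma$.

It follows that, on any compact set, the flow is smooth for small $t>0$, and its points and tangent planes approach those of $\Sigma$ as $t\downarrow0$.

No mass appears far away. Choose a ball $B_\rho\supset\Sigma$. For small $t$ the flow vanishes on $\overline{B_{2\rho}}\setminus B_\rho$. Apply (3) with a cutoff that is $0$ on $B_\rho$, is $1$ on $B_R\setminus B_{2\rho}$, and has $|\nabla\chi|\le1/R$ outside $B_{2\rho}$. This gives $\mu_t(B_R\setminus B_{2\rho})\le2mt/R^2$, which tends to $0$ as $R\to\infty$.

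Finally, fix $x_0\in\Sigma$. Take an adapted chart centred at $x_0$, with $g(0)=\mathrm{Id}$ and $T_{x_0}\Sigma=\{w=0\}$. Choose $R$ so small that, in $C_{2R}$, $|g-\mathrm{Id}|\le\gamma$ and $\Sigma$ is the graph of a function $u_0$ with $|\nabla u_0|\le\gamma/2$.

By the covering remark, for small $t_0$ the flow in $C_R\times(0,t_0)$ consists of $q$ graphs satisfying the hypotheses of Lemma 4. Each converges to $u_0$ in $C^1$ as $t\downarrow0$. By (a), $q=1$. Lemma 4(ii) gives the stated regularity near $(x_0,0)$. Covering $\Sigma$ by finitely many such charts completes the proof of the theorem. ∎
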